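\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prb}{Problem}
\newtheorem{prp}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{On infinite families of near-group categories of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A near-group category of level $k$ is a fusion category whose simple objects are the elements of a finite group $G$
and one further object $\rho$, with $\rho^2=\sum_{g\in G}g+k|G|\rho$.
We determine the levels which occur for infinitely many groups on two generators: they are exactly $k\leq 2$.
When $k\geq 3$, we show that $|G|$ is bounded in terms of $k$ and the number of involutions of $G$.
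The proof compares an archimedean bound for Frobenius-Schur indicators with a congruence modulo $\sqrt{k^2|G|+4}$.
When $k=2$, we obtain a category for every abelian group on two generators whose order is congruent to $3$ modulo $4$.
It is a de-equivariantization of a category which Radchenko and Wheeler built from Stark units of real quadratic fields.
\end{abstract}

\section{Introduction}

Let $\C$ be a fusion category over $\mathbb C$, $G$ the group of its invertible objects, $n$ the order of $G$.
We impose two conditions.
\begin{itemize}
\item[(a)] $\C$ has exactly one non-invertible simple object $\rho$.
\item[(b)] The multiplicity of $\rho$ in $\rho\otimes\rho$ is divisible by $n$.
\end{itemize}
Then $g\otimes\rho\cong\rho\otimes g\cong\rho$ for $g \in G$, and there is an integer $k\geq 0$ with
\begin{align} \label{fusion}
\rho\otimes\rho\cong\bigoplus_{g\in G}g\oplus kn\,\rho.
\end{align}
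A category satisfying (a) is called a near-group category \cite{Si}, and we call $k$ its level.
The condition (b) is automatic when the Frobenius-Perron dimension of $\rho$ is irrational (\cite{EG}, \cite[Appendix]{Os2}).
The categories of level $0$ were classified by Tambara and Yamagami \cite{TY}.
For positive levels, the classification begins with the following question.

\begin{prb} \label{prb}
For which $k$ are there infinitely many near-group categories of level $k$?
\end{prb}

For $k=1$, Izumi \cite{Iz1} reduced the construction to a system of polynomial equations,
which he and Evans-Gannon \cite{EG} solved for groups of small order.
Radchenko and Wheeler \cite{RW} recently found that these equations are satisfied by the special values of the modular quantum dilogarithm
which give Stark units of real quadratic fields.
They thus obtained a category of level $1$ for every finite abelian group on two generators.

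Much less has been known for $k\geq 2$.
As far as we know, the only group with an example in the literature is $\mathbb Z/3\mathbb Z$, of level $2$.
This example is due to Liu and Snyder (see \cite{La}, \cite{Iz2}).
In the opposite direction, the level has been bounded for particular groups:
by Ostrik \cite{Os1}, \cite{Os2} for $n\leq 2$, by Larson \cite{La} for $n=3$,
and by Schopieray \cite{Sc} for elementary abelian $2$-groups and for groups of prime order $p\equiv 3 \bmod 4$.

Here we fix the level and let the group vary. We prove the following.
\begin{itemize}
\item If $k\geq 3$, then $n$ is effectively bounded in terms of $k$ and the number of involutions of $G$ (Theorem \ref{finite}).
\item Level $2$ occurs for every abelian group on two generators with $n\equiv 3 \bmod 4$ (Theorem \ref{exist}).
\item If $n$ is odd, then no odd level $k\geq 3$ occurs (Proposition \ref{odd}).
\end{itemize}
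This settles Problem \ref{prb} for groups of any bounded $2$-rank,
and in particular for cyclic groups, for groups on two generators, and for groups of odd order.
In each case the answer is $k\leq 2$ (Corollary \ref{answer}).
We do not exclude a sequence of examples of a fixed level $k\geq 3$ whose $2$-ranks tend to infinity,
and we do not decide whether a level $k\geq 3$ occurs at all.

The proof of Theorem \ref{finite} is modelled on the method of Brauer and Fowler \cite{BF},
who bounded the orders of finite groups by counting products of involutions.
In \S 2 we describe the objects of the Drinfeld center $\Z$ which are induced from $G$.
In \S 3 we consider the element $\Omega$ of the Grothendieck ring of $\Z$ whose coefficients are the Frobenius-Schur indicators.
We show that its eigenvalues, apart from those attached to invertible objects, are bounded independently of $n$.
In \S 4 we compare these eigenvalues with the remaining ones modulo $\sqrt{k^2n+4}$, and deduce Theorem \ref{finite}.
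In \S 5 we prove Theorem \ref{exist}.
The construction used there is the de-equivariantization which yields the example over $\mathbb Z/3\mathbb Z$ in \cite{Iz2},
applied to suitable categories of \cite{RW}.
In \S 6 we treat odd levels over groups of odd order.

\section{The Drinfeld center}

In this section, we collect the facts on the center which we need.
Our general reference is \cite{EGNO}.

\subsection{Notation}

Let $\C$ be a near-group category of level $k\geq 1$.
Let $d>0>d'$ be the roots of $x^2=n+knx$.
Since $kn<d<kn+\frac1k$, the algebraic integer $d$ is irrational.
We put
\begin{align*}
\varepsilon:=1+kd=\frac{d^2}{n},\quad M:=k^2n+4,\quad D:=n+d^2,\quad t:=|\{g\in G\mid g^2=1\}|.
\end{align*}
Then $\varepsilon$ is a unit with conjugate $\varepsilon^{-1}$, and we have
\begin{align} \label{num}
D=n(1+\varepsilon),\quad 1+\varepsilon=\sqrt{\varepsilon M},\quad
\varepsilon-\varepsilon^{-1}=k\sqrt{nM},\quad \varepsilon d'=-d.
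\end{align}

Every near-group category is Galois conjugate to a pseudo-unitary one (Thornton \cite{Th}).
Hence we may and do assume that $\C$ is spherical and that its dimensions are the Frobenius-Perron dimensions.
Its center $\Z$ is then a modular category of dimension $D^2$.
We denote by $F\colon\Z\to\C$ the forgetful functor and by $I$ its adjoint.
We have $FI(V)\cong\bigoplus_W W\otimes V\otimes W^*$, where $W$ runs over the simple objects of $\C$.

For a simple object $Y$ of $\Z$, we denote its dimension by $d_Y$ and its twist by $\theta_Y$, and we write
\begin{align*}
F(Y)\cong\bigoplus_{g\in G}n_{Y,g}\,g\oplus m_Y\,\rho,\qquad n_Y:=\sum_{g\in G}n_{Y,g}.
\end{align*}
Note that $d_Y=n_Y+m_Yd$ determines $n_Y$ and $m_Y$.

Let $(S_{XY})$ be the symmetric unitary $S$-matrix of $\Z$, so that $S_{\one Y}=d_Y/D$.
We extend $S_{XY}$ additively in $X$.
By the Verlinde formula, the maps $\chi_Y(X):=S_{XY}/S_{\one Y}$ are all the ring homomorphisms $K_0(\Z)\to\mathbb C$,
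and the coefficient of a simple object $Z$ in $x\in K_0(\Z)$ is
\begin{align} \label{ver}
\sum_Y\chi_Y(x)\,S_{\one Y}\,\overline{S_{ZY}}.
\end{align}
For $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, there is a permutation $Y\mapsto Y^\sigma$ of the simple objects satisfying
\begin{align} \label{gal}
\sigma\circ\chi_Y=\chi_{Y^\sigma},\qquad \sigma(S_{\one Y}^2)=S_{\one Y^\sigma}^2.
\end{align}

\subsection{Objects induced from invertible objects}

For unitary categories of level $1$, the next two propositions are part of the description of the center in \cite{Iz1}, \cite{EG}.
We need them for every level.

\begin{prp} \label{I1}
The group $G$ is abelian.
We can write $I(\one)=\bigoplus_{\psi\in\hat G}B_\psi$, where each $B_\psi$ has dimension $1+\varepsilon=2+kd$ and satisfies
\begin{align} \label{SB}
S_{B_\psi Y}=\frac1n\sum_{g\in G}\psi(g)\,n_{Y,g}.
\end{align}
The object $B_\psi$ is simple for $\psi\neq1$, and $B_1=\one\oplus A$ with $A$ simple of dimension $\varepsilon$.
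\end{prp}

\begin{proof}
We use \cite[Theorem 2.13]{Os2}.
It states that the simple summands $X_E$ of $I(\one)$ correspond to the irreducible representations $E$ of $K_0(\C)$, in the following way:
$X_E$ has multiplicity $\dim E$ and dimension $D/f_E$, where $f_E$ is the formal codegree of $E$,
and $F(Y)$ acts on $E$ as the scalar $\chi_{X_E}(Y)$.

In our case there are two characters $g\mapsto1$, $\rho\mapsto d$ or $d'$.
Their formal codegrees are $D$ and $D/\varepsilon$, and they give $\one$ and $A$.
The other $E$ are the non-trivial irreducible representations of $G$, with $\rho\mapsto0$ and $f_E=n/\dim E$.
For these, $X_E$ has dimension $(2+kd)\dim E$.
So $F(X_E)$ has $2\dim E$ invertible summands, of which only $\dim E$ are trivial.
Therefore some $g\neq1$ occurs at least $\dim E$ times in $FI(\one)=n\one\oplus(\rho\otimes\rho)$.
This forces $\dim E=1$, so $G$ is abelian.

Now (\ref{SB}) is clear for $\psi\neq1$. For $\psi=1$, its left-hand side equals
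\begin{align*}
\frac{(n_Y+m_Yd)+\varepsilon(n_Y+m_Yd')}{D}=\frac{n_Y}{n}
\end{align*}
by (\ref{num}).
\end{proof}

\begin{prp} \label{Ig}
\begin{enumerate}
\item For each $g\in G$, there are exactly two simple objects $Y$ with $n_Y=n_{Y,g}=1$.
They have the same twist, and their values of $m_Y$ add up to $k$.
\item Every other simple object satisfies either $(n_Y,m_Y)=(2,k)$ or $n_Y=0$.
\item If $k\geq2$ and $Y$ is simple and not invertible, then $d_Y\geq d$ and $|\chi_Y(B_\psi)|\leq k$ for all $\psi$.
\end{enumerate}
\end{prp}

\begin{proof}
The multiples of $\rho$ form a module category of rank one over the pointed part of $\C$.
So this pointed part is $\mathrm{Vec}_G$ with the trivial associator.

Let $\C'$ be the relative center, that is, the category of objects of $\C$ equipped with a half-braiding against $\mathrm{Vec}_G$.
It is a fusion category of dimension $nD$, and the forgetful functors $\Z\to\C'\to\C$ are surjective (\cite[\S 2]{GNN}, \cite[\S 5.7]{ENO}).
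The adjoint of a surjective tensor functor multiplies dimensions by the ratio of the dimensions of the two categories \cite[\S 6.2]{EGNO}.
Hence the adjoint of $\C'\to\C$ sends $g$ to the sum of its $n$ lifts $(g,\psi)$, $\psi\in\hat G$.
It follows that $I(g)=\bigoplus_\psi J_{g,\psi}$, where the object $J_{g,\psi}$ induced from $(g,\psi)$ has dimension $D/n=2+kd$.

On the other hand, $FI(g)=ng\oplus(\rho\otimes\rho)$ gives $\dim\End(I(g))=n+1$.
Therefore one of the $J_{g,\psi}$ is a sum of two distinct simple objects, and the others are simple.
These two simple objects both contain $(g,\psi)$ when regarded in $\C'$.
So both have $n_Y=1$ and twist $\psi(g)$.
Every simple $Y$ with $n_{Y,g}>0$ is a summand of $I(g)$, so 1 and 2 follow.

In particular $m_Y\geq1$ unless $Y$ is invertible.
By (\ref{SB}) we have $|\chi_Y(B_\psi)|\leq(2+kd)n_Y/d_Y$.
For non-invertible $Y$ this is at most $\max(1,\frac{2+kd}{1+d})\leq k$, which proves 3.
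\end{proof}

\subsection{Tensor squares of $B_\psi$}

The only invertible summand of $I(\one)$ is $\one$.
So $F$ identifies the group of invertible objects of $\Z$ with a subgroup $K$ of $G$.
We denote by $a_h$ the invertible object over $h\in K$.

Each simple object $Z$ defines a character $\gamma_Z(h):=\chi_Z(a_h)$ of $K$, which describes the monodromy of $a_h$ and $Z$.
We have $\chi_{a_h}(Z)=\gamma_Z(h)d_Z$, and $Z\mapsto\gamma_Z$ is a grading of $\Z$.
By (\ref{SB}) we have
\begin{align} \label{grB}
\chi_{a_h}(B_\psi)=(1+\varepsilon)\psi(h).
\end{align}
Hence every summand of $B_\psi$ has degree $\psi|_K$. In particular $\chi_{a_h}(A)=\varepsilon$.

\begin{prp} \label{BB}
Assume that $k\geq2$. Then $[G:K]\leq16k^2$, and every simple object $Z$ satisfies
\begin{align*}
\sum_{\psi\in\hat G}\dim\Hom(Z,B_\psi\otimes B_\psi)\leq\frac{t\,d_Z}{n}+32k^3t.
\end{align*}
\end{prp}

\begin{proof}
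Fix $\psi$, and put $B:=B_\psi$, $N_Z:=\dim\Hom(Z,B\otimes B)$.
By (\ref{ver}) and the unitarity of $S$, we have
\begin{align} \label{NZ}
N_Z=\sum_Y\chi_Y(B)\,S_{BY}\,\overline{S_{ZY}},\qquad \sum_Y|S_{BY}|^2=\dim\End(B)\leq2.
\end{align}
We separate the invertible $Y$ from the others.
By (\ref{SB}), (\ref{grB}), Proposition \ref{Ig}-3 and the inequality $1+\varepsilon\leq2k^2n$, we get
\begin{align*}
\sum_ZN_Z^2=\sum_Y|\chi_Y(B)|^2|S_{BY}|^2\leq|K|\frac{(1+\varepsilon)^2}{n^2}+2k^2\leq4k^4|K|+2k^2.
\end{align*}
The object $F(B\otimes B)$ has $4+k^2n$ invertible summands, and $n_Z\leq2$ for every $Z$.
So $\sum_ZN_Z^2\geq\sum_ZN_Z\geq k^2n/2$.
This gives $|K|\geq(n-4)/(8k^2)$.
The first assertion follows for $n\geq8$, and it is trivial for $n<8$.

Next, we have $N_Z=0$ unless $\gamma_Z=\psi^2|_K$.
For a given $Z$, this condition holds for at most $[G:K]\,t$ characters $\psi$.
For each of them, the invertible $Y$ contribute
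\begin{align*}
|K|\cdot(1+\varepsilon)\cdot\frac1n\cdot\frac{d_Z}{D}=\frac{|K|\,d_Z}{n^2}
\end{align*}
to $N_Z$ in (\ref{NZ}).
The other $Y$ contribute at most $\sqrt2\,k$ in absolute value, by the Cauchy-Schwarz inequality.
Thus the sum in question is at most $t\,d_Z/n+2kt[G:K]$.
\end{proof}

\section{Frobenius-Schur indicators}

In this section, we define the element $\Omega\in K_0(\Z)$ and estimate its eigenvalues.

\subsection{The formula of Ng and Schauenburg}

Let $\mathcal A$ be a pseudo-unitary fusion category with its canonical spherical structure.
For a simple object $Z$ of its center and any object $V$ of $\mathcal A$, we put
\begin{align*}
\nu_j^Z(V):=\sum_YS_{ZY}\,\theta_Y^j\,\dim\Hom(F(Y),V).
\end{align*}
Here $S$, $\theta$, $F$ refer to the center of $\mathcal A$.

\begin{prp}[{\cite[\S 2, \S 5]{NS}}] \label{NS}
\begin{enumerate}
\item The number $\nu_2^Z(V)$ is the trace of an endomorphism of $\Hom(F(Z),V\otimes V)$
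whose square is multiplication by a root of unity depending only on $Z$.
\item The number $\nu_j^\one(V)$ is the $j$th Frobenius-Schur indicator of $V$.
For simple $V$, we have $\nu_1^\one(V)=\dim\Hom(\one,V)$, and $\nu_2^\one(V)$ is $\pm1$ if $V$ is self-dual and $0$ otherwise.
\end{enumerate}
\end{prp}

The other standard convention for $S$ replaces $Z$ by $Z^*$ in 1. This does not affect any estimate below.

We reserve the symbol $\nu$ for $\mathcal A=\C$.
We also apply the proposition to $\mathcal A=\Z$, whose center is $\Z\boxtimes\Z^{\mathrm{rev}}$, and to the simple object $Z\boxtimes\one$.
It shows that the additive function
\begin{align*}
y^Z(X):=\sum_{Y,Y'}S_{ZY}\,S_{\one Y'}\,\theta_Y^2\,\theta_{Y'}^{-2}\,\dim\Hom(Y\otimes Y',X)\qquad(X\in\Z)
\end{align*}
satisfies
\begin{align} \label{ban}
|y^Z(X)|\leq\dim\Hom(Z,X\otimes X).
\end{align}
For $Z=\one$ this is Bantay's expression \cite{Ba} for the second indicator of $X$, so $y^\one(X)\in\mathbb Z$.

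\subsection{The element $\Omega$ and its eigenvalues}

\begin{dfn}
We put
\begin{align*}
\Omega:=\sum_Xy^\one(X)\,X\in K_0(\Z),\qquad u_Z:=\Bigl|\sum_YS_{\one Y}\,\theta_Y^2\,\chi_Z(Y)\Bigr|,
\end{align*}
where $X,Y,Z$ denote simple objects of $\Z$.
\end{dfn}

\begin{prp} \label{eigen}
\begin{enumerate}
\item We have $\chi_Z(\Omega)=u_Z^2$. In particular $u_Z^2$ is an algebraic integer.
\item We have $u_Z=|s+\tau d|/d_Z$, where $s,\tau$ are integers satisfying $|s|\leq t\,n_Z$ and $|\tau|=|\nu_2^Z(\rho)|$.
\item For $h\in K$, we have $u_{a_h}=|s_h+d|$ with $s_h\in\mathbb Z$, $|s_h|\leq t$.
This number depends only on the class of $h$ modulo $K^2:=\{g^2\mid g\in K\}$.
\end{enumerate}
\end{prp}

\begin{proof}
1. Since $\chi_Z$ is a ring homomorphism, we have
\begin{align*}
\chi_Z(\Omega)=\sum_YS_{\one Y}\theta_Y^2\chi_Z(Y)\cdot\sum_{Y'}S_{\one Y'}\theta_{Y'}^{-2}\chi_Z(Y').
\end{align*}
Replacing $Y'$ by its dual shows that the second factor is the complex conjugate of the first. \\[5pt]
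2. We have $S_{\one Y}\chi_Z(Y)=d_YS_{ZY}/d_Z$ and $d_Y=\sum_gn_{Y,g}+m_Yd$. Hence
\begin{align*}
d_Zu_Z=\Bigl|\sum_{g\in G}\nu_2^Z(g)+\nu_2^Z(\rho)\,d\Bigr|.
\end{align*}
By Proposition \ref{NS}-1, all the numbers $\nu_2^Z(V)$ are integer multiples of one root of unity, and
\begin{align} \label{nug}
\sum_{g\in G}|\nu_2^Z(g)|\leq\sum_{g\in G}n_{Z,g^2}\leq t\,n_Z.
\end{align}
This proves 2. \\[5pt]
3. The space $\Hom(h,\rho\otimes\rho)$ has dimension one, so $\tau=\pm1$ for $Z=a_h$.
This gives the first assertion.
For the second, we write
\begin{align*}
D\,u_{a_h}=\Bigl|\sum_Yd_Y^2\,\theta_Y^2\,\gamma_Y(h)\Bigr|
\end{align*}
and substitute $a_g\otimes Y$ for $Y$, where $g\in K$.
The balancing relation reads $\theta_{a_g\otimes Y}=\theta_{a_g}\theta_Y\gamma_Y(g)^{\pm1}$, with a sign fixed by the convention for $S$.
So we obtain $u_{a_h}=u_{a_{hg^{\pm2}}}$.
\end{proof}

The trivial bound for $\nu_2^Z(\rho)$ is the dimension $n_Z+knm_Z$ of $\Hom(F(Z),\rho\otimes\rho)$.
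The next proposition saves a factor of about $n$. It is the main step of the proof.

\begin{prp} \label{bound}
Assume that $k\geq3$. Then $u_Z\leq33k^3t$ for every non-invertible simple object $Z$.
\end{prp}

\begin{proof}
We compute $y^Z(I(\one))$ in two ways. By adjunction,
\begin{align*}
\dim\Hom(Y\otimes Y',I(\one))=\sum_V\dim\Hom(F(Y),V)\,\dim\Hom(F(Y'),V^*),
\end{align*}
where $V$ runs over the simple objects of $\C$. Therefore
\begin{align*}
y^Z(I(\one))=\sum_V\nu_2^Z(V)\,\overline{\nu_2^\one(V^*)}=\pm\nu_2^Z(\rho)+\sum_{g\in G}\nu_2^Z(g)\,\nu_2^\one(g^{-1}).
\end{align*}
On the other hand, $y^Z(I(\one))=\sum_\psi y^Z(B_\psi)$ is bounded by (\ref{ban}) and Proposition \ref{BB}.
Together with (\ref{nug}) and $n_Z\leq2$, this gives
\begin{align*}
|\nu_2^Z(\rho)|\leq\frac{t\,d_Z}{n}+32k^3t+2t.
\end{align*}
We have $d_Z\geq d$, $d_Z\geq n_Z$ and $d\leq(k+1)n$. So Proposition \ref{eigen}-2 yields
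\begin{align*}
u_Z\leq t+(k+1)t+32k^3t+2t\leq33k^3t.
\end{align*}
\end{proof}

\section{The case when $k\geq3$}

In this section, we prove the finiteness theorem.

\begin{thm} \label{finite}
For integers $k\geq3$ and $t\geq1$, there is an effectively computable constant $C(k,t)$ with the following property.
If a near-group category has level $k$, and its group $G$ has exactly $t$ elements of order dividing $2$, then $|G|\leq C(k,t)$.
In particular there are only finitely many such categories up to equivalence.
\end{thm}

\begin{proof}
There are finitely many algebraic integers of degree at most $2$ whose conjugates all lie in the interval $[0,(33k^3t)^2]$.
Let $Q\in\mathbb Z[x]$ be the product of their minimal polynomials.
It is monic, and it depends only on $k$ and $t$.

We fix $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ with $\sigma(d)=d'$.
By Proposition \ref{eigen} and (\ref{gal}), the number $u_Z^2$ is an integer of $\mathbb Q(d)$ with conjugate $u_{Z^\sigma}^2$.
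Hence Proposition \ref{bound} implies that
\begin{align} \label{kill}
\chi_Z(Q(\Omega))=0\quad\text{unless $Z$ or $Z^\sigma$ is invertible}.
\end{align}
The objects $Z$ and $Z^\sigma$ are never both invertible, by (\ref{gal}) and $\sigma(D^2)\neq D^2$.

We put
\begin{align*}
f(x):=\sum_{h\in K/K^2}Q\bigl((s_h+x)^2\bigr)^2\in\mathbb Z[x],\qquad w:=\frac{|K^2|\,f(d)}{D^2},
\end{align*}
and denote by $w'$ the conjugate of $w$ in $\mathbb Q(d)$.
We compute the coefficients of $\one$ in $Q(\Omega)^2$ and in $Q(\Omega)^2A$ by (\ref{ver}).
By Proposition \ref{eigen} and $\chi_{a_h}(A)=\varepsilon$, the invertible objects contribute $w$ and $\varepsilon w$ respectively.
By (\ref{gal}), the objects $Z$ with $Z^\sigma$ invertible contribute the conjugates of these numbers.
There is no other contribution, by (\ref{kill}). Thus
\begin{align*}
w+w'\in\mathbb Z,\qquad \varepsilon w+\varepsilon^{-1}w'\in\mathbb Z.
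\end{align*}
Eliminating $w'$ and using (\ref{num}), we see that
\begin{align*}
(\varepsilon-\varepsilon^{-1})\,w=\frac{k\,|K^2|\,f(d)}{\varepsilon\,n^{3/2}\sqrt M}
\end{align*}
is an algebraic integer.
Since $|K^2|$ divides $n$, we obtain
\begin{align} \label{cong1}
k\,f(d)\equiv0\mod\sqrt M
\end{align}
in the ring of all algebraic integers.
Moreover $2+kd=\sqrt{\varepsilon M}$ by (\ref{num}), so that
\begin{align} \label{cong2}
kd\equiv-2\mod\sqrt M.
\end{align}

Let $e:=\deg f=4\deg Q$.
Then $k^ef(x)$ is a polynomial in $kx$ with integer coefficients.
By (\ref{cong1}) and (\ref{cong2}), the rational integer
\begin{align*}
W:=k^ef(-\tfrac2k)=k^e\sum_{h\in K/K^2}Q\bigl((s_h-\tfrac2k)^2\bigr)^2
\end{align*}
is divisible by $\sqrt M$. That is, $M$ divides $W^2$.

Since $k\geq3$, the rational number $(s_h-\frac2k)^2$ is not an integer.
So it is not a root of the monic polynomial $Q$, and $W>0$.
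The sum defining $W$ has at most $t$ terms, and $|s_h|\leq t$. Therefore
\begin{align*}
k^2n+4=M\leq W^2\leq t^2k^{2e}\max_{s\in\mathbb Z,\ |s|\leq t}Q\bigl((s-\tfrac2k)^2\bigr)^4.
\end{align*}
The right-hand side depends only on $k$ and $t$.
The last assertion follows from Ocneanu rigidity \cite{ENO}, which states that a fusion ring has only finitely many categorifications.
\end{proof}

\begin{rmk}
When $k=1$ or $2$, the numbers $(s_h-\frac2k)^2$ are small integers, hence roots of $Q$.
Then $W=0$, and the argument gives no bound.
These are exactly the positive levels at which infinite families exist.
\end{rmk}

\section{The case when $k=2$}

In this section, we prove the existence theorem.

\begin{thm} \label{exist}
Let $G$ be an abelian group on two generators, of order $n\equiv3\bmod4$.
Then there exists a near-group category of level $2$ with group $G$.
\end{thm}

\subsection{The categories of Radchenko and Wheeler}

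Let $\gamma\in\mathrm{SL}_2(\mathbb Z)$ have positive lower left entry and trace $N+2$ with $N>0$.
We write the elements of $\mathbb Z^2$ as row vectors, and put $\omega(u,v):=u_1v_2-u_2v_1$.
The group $G_\gamma:=\mathbb Z^2/\mathbb Z^2(\gamma-1)$ has order $N$, and it carries the pairing
\begin{align*}
\langle u;v\rangle:=\exp\bigl(2\pi i\,\omega(u\gamma-u,v)/N\bigr).
\end{align*}
By \cite[Theorem 2]{RW}, special values of the modular quantum dilogarithm at a fixed point of $\gamma$ solve Izumi's equations for this pairing.
In \cite[\S 5]{RW}, the construction of \cite{Iz1} is carried out without the assumption of unitarity.
We use the outcome in the following form.

\begin{prp}[{\cite{RW}}] \label{RW}
There exists a near-group category $\C_\gamma$ of level $1$ with group $G_\gamma$.
Its simple objects are endomorphisms $\alpha_g$ $(g\in G_\gamma)$ and $\rho$ of an algebra,
with $\alpha_g\alpha_h=\alpha_{g+h}$ and $\alpha_g\rho=\rho$.
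The space $\Hom(\rho,\rho\alpha_g)$ is spanned by an invertible element $U(g)$ satisfying $\alpha_h(U(g))=\langle h;g\rangle^{\pm1}U(g)$.
\end{prp}

The sign of the exponent is a matter of convention and plays no role here.

\begin{prp} \label{lift}
Each $\alpha_g$ lifts to a unique invertible object $a_g$ of the center of $\C_\gamma$.
The braiding of $a_g$ with itself is the scalar $\langle g;g\rangle^{\mp1}$.
\end{prp}

\begin{proof}
The first assertion is invariant under Galois conjugation, so it follows from Proposition \ref{Ig}-1 with $k=1$.
Let $c(\beta)\in\Hom(\alpha_g\beta,\beta\alpha_g)$ be the half-braiding of $a_g$.
Then $c(\alpha_h)$ is a scalar, and $c(\rho)$ is a non-zero multiple of $U(g)$.
Since $\alpha_h\rho=\rho$, we have $c(\rho)=\alpha_h(c(\rho))\,c(\alpha_h)$.
Hence $c(\alpha_h)=\langle h;g\rangle^{\mp1}$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

Write $G=\mathbb Z/a\mathbb Z\times\mathbb Z/b\mathbb Z$ with $a\mid b$ and $ab=n$. We put
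\begin{align*}
P:=\begin{pmatrix}n&b(n+1)/2\\2a&n\end{pmatrix},\qquad
\gamma:=1+2P=\begin{pmatrix}2n+1&b(n+1)\\4a&2n+1\end{pmatrix}.
\end{align*}
Then $\det\gamma=1$ and $N=4n$.
The entries of $P$ have greatest common divisor $a$, and $\det P=-n$. Hence
\begin{align*}
G_\gamma\cong\mathbb Z/2a\mathbb Z\times\mathbb Z/2b\mathbb Z\cong H\times G,
\end{align*}
where $H\cong(\mathbb Z/2\mathbb Z)^2$ consists of the classes of $vP$ with $v\in\mathbb Z^2$.
The assumption $n\equiv3\bmod4$ gives $P\equiv1\bmod2$. Therefore
\begin{align*}
\langle vP;vP\rangle=\exp\Bigl(\frac{2\pi i\cdot2\det P\cdot\omega(vP,v)}{4n}\Bigr)=(-1)^{\omega(vP,v)}=1.
\end{align*}
By Proposition \ref{lift}, the objects $a_h$ $(h\in H)$ span a pointed braided category whose quadratic form is trivial.
This is a Tannakian subcategory $\mathrm{Rep}(\hat H)$ of the center, and it embeds into $\C_\gamma$.

Let $\C$ be the de-equivariantization of $\C_\gamma$ by this subcategory \cite[\S 8.23]{EGNO}.
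It is a fusion category with an action of $\hat H$, and there is a surjective tensor functor $\Phi\colon\C_\gamma\to\C$ with
\begin{align*}
\Hom(\Phi(x),\Phi(y))\cong\bigoplus_{h\in H}\Hom(x,\alpha_h\otimes y).
\end{align*}
For simple $x$, the simple summands of $\Phi(x)$ form one $\hat H$-orbit and have equal multiplicities.

The objects $\Phi(\alpha_g)$ are invertible, and their classes form the group $G_\gamma/H\cong G$.
Since $\dim\End(\Phi(\rho))=4$, there are two possibilities for $\Phi(\rho)$.
It is either a sum of four simple objects of equal dimension, or twice a simple object.
The dimension $\delta$ of $\rho$ is an irrational root of $x^2-4nx-4n$.
So $\delta/4$ has the minimal polynomial $x^2-nx-\frac n4$, and it is not an algebraic integer.
This excludes the first possibility.

Thus $\Phi(\rho)=2\rho'$, where $\rho'$ is simple of dimension $\delta/2>1$.
By surjectivity, $\rho'$ and the elements of $G$ are all the simple objects of $\C$.
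Applying $\Phi$ to $\rho^2=\sum_{g\in G_\gamma}\alpha_g+4n\rho$, we get
\begin{align*}
4\rho'^2=4\sum_{g\in G}g+8n\rho'.
\end{align*}
This is (\ref{fusion}) with $k=2$. \qed

\begin{exm}
For $n=3$ we have $\gamma=\left(\begin{smallmatrix}7&12\\4&7\end{smallmatrix}\right)$
and $G_\gamma\cong\mathbb Z/2\mathbb Z\times\mathbb Z/6\mathbb Z$.
We recover the fusion rules of the example of Liu and Snyder.
For $n=7$ we have $\gamma=\left(\begin{smallmatrix}15&56\\4&15\end{smallmatrix}\right)$.
We obtain a fusion category of rank $8$ with
\begin{align*}
\rho^2=\sum_{g\in\mathbb Z/7\mathbb Z}g+14\rho,\qquad d=7+2\sqrt{14}.
\end{align*}
We make no claim about the unitarity of these categories.
\end{exm}

Theorems \ref{finite}, \ref{exist}, together with \cite{TY} and \cite{RW} for $k=0,1$, give the following answer to Problem \ref{prb}.

\begin{crl} \label{answer}
Let $\mathcal G$ be a class of finite groups in which the number of involutions is bounded,
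and which contains all cyclic groups of odd order.
Then there are infinitely many near-group categories of level $k$ with group in $\mathcal G$ if and only if $k\leq2$.
\end{crl}

Since $G$ is abelian for $k\geq1$, the same conclusion holds for the class of all finite groups on two generators.

\section{Odd levels when $n$ is odd}

For a part of the levels $k\geq3$, finiteness can be improved to non-existence.
The argument compares the first and the second indicators, as was done for small groups in \cite{Os2}, \cite{La}.

\begin{prp} \label{odd}
If $n$ and $k$ are both odd, then $k=1$.
\end{prp}

\begin{proof}
We put $e_Y:=2m_Y-kn_Y$ and
\begin{align*}
\xi_j:=2\nu_j^\one(\rho)-k\sum_{g\in G}\nu_j^\one(g)=\frac1D\sum_Ye_Y\,(n_Y+m_Yd)\,\theta_Y^j.
\end{align*}
Since $n$ is odd, Proposition \ref{NS}-2 gives $\xi_1=-k$ and $\xi_2=\pm2-k$.

By Proposition \ref{Ig}, we have $e_Y=0$ when $n_Y=2$.
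The objects with $n_Y=1$ come in pairs with equal twists and opposite values of $e_Y$.
Hence $\sum_Ye_Yn_Y\theta_Y^j=0$. Since $D=d\sqrt{nM}$, we get
\begin{align*}
\xi_j\sqrt{nM}=\sum_Ye_Ym_Y\theta_Y^j.
\end{align*}

The number $D=n\sqrt{\varepsilon M}$ is prime to $2$.
By the Cauchy theorem of \cite{BNRW}, a prime ideal which divides the order of some $\theta_Y$ divides $D$.
So all the twists have odd order, and one Galois automorphism sends every $\theta_Y$ to $\theta_Y^2$.
It maps the rational number $\xi_1^2nM$ to $\xi_2^2nM$.
Therefore $(k\mp2)^2=k^2$, that is, $k=1$.
\end{proof}

\begin{thebibliography}{BNRW}

\bibitem[Ba]{Ba} P. Bantay, The Frobenius-Schur indicator in conformal field theory,
\emph{Phys. Lett. B} \textbf{394} (1997).

\bibitem[BF]{BF} R. Brauer and K. A. Fowler, On groups of even order,
\emph{Ann. of Math.} \textbf{62} (1955).

\bibitem[BNRW]{BNRW} P. Bruillard, S.-H. Ng, E. Rowell and Z. Wang, Rank-finiteness for modular categories,
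\emph{J. Amer. Math. Soc.} \textbf{29} (2016).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories},
Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories,
\emph{Ann. of Math.} \textbf{162} (2005).

\bibitem[EG]{EG} D. E. Evans and T. Gannon, Near-group fusion categories and their doubles,
\emph{Adv. Math.} \textbf{255} (2014).

\bibitem[GNN]{GNN} S. Gelaki, D. Naidu and D. Nikshych, Centers of graded fusion categories,
\emph{Algebra Number Theory} \textbf{3} (2009).

\bibitem[Iz1]{Iz1} M. Izumi, The structure of sectors associated with Longo-Rehren inclusions II. Examples,
\emph{Rev. Math. Phys.} \textbf{13} (2001).

\bibitem[Iz2]{Iz2} M. Izumi, A Cuntz algebra approach to the classification of near-group categories,
\emph{Proc. Centre Math. Appl. Austral. Nat. Univ.} \textbf{46} (2017).

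\bibitem[La]{La} H. K. Larson, Pseudo-unitary non-self-dual fusion categories of rank 4,
\emph{J. Algebra} \textbf{415} (2014).

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius-Schur indicators,
\emph{Comm. Math. Phys.} \textbf{300} (2010).

\bibitem[Os1]{Os1} V. Ostrik, Fusion categories of rank 2,
\emph{Math. Res. Lett.} \textbf{10} (2003).

\bibitem[Os2]{Os2} V. Ostrik, Pivotal fusion categories of rank 3 (with an appendix written jointly with D. Nikshych),
\emph{Mosc. Math. J.} \textbf{15} (2015).

\bibitem[RW]{RW} D. Radchenko and C. Wheeler, Real quadratic fields and finite quantum dilogarithms I,
preprint (2026), arXiv:2609.21892.

\bibitem[Sc]{Sc} A. Schopieray, Categorification of integral group rings extended by one dimension,
\emph{J. Lond. Math. Soc.} \textbf{108} (2023).

\bibitem[Si]{Si} J. Siehler, Near-group categories,
\emph{Algebr. Geom. Topol.} \textbf{3} (2003).

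\bibitem[TY]{TY} D. Tambara and S. Yamagami, Tensor categories with fusion rules of self-duality for finite abelian groups,
\emph{J. Algebra} \textbf{209} (1998).

\bibitem[Th]{Th} J. Thornton, \emph{Generalized near-group categories},
Ph.D. thesis, University of Oregon, 2012.

\end{thebibliography}

\end{document}
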